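\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathcal{G}}
\newcommand{\dG}{d_{\mathcal{G}}}
\newcommand{\df}{\delta^{f}}
\newcommand{\Gf}{\overline{G}_{f}}
\newcommand{\Gm}{\overline{G}_{\mathcal M}}
\newcommand{\pfg}{\partial_{f}G}
\newcommand{\pmg}{\partial_{\mathcal M}G}
\DeclareMathOperator{\Traj}{Traj}

\title[Martin and Floyd boundaries by a first moment]
{A first moment proof that the Martin boundary covers the Floyd boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of Gekhtman, Gerasimov, Potyagailo and
Yang between the Green and Floyd metrics of a finitely generated group, and of
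their theorem that the Martin boundary maps onto the Floyd boundary with
one-point fibers over conical points. The proof estimates the expected Floyd
length of a random trajectory with given endpoints. It applies at once to all
measures with superexponential moment and to all Floyd functions.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group $G$ can be compactified using a random walk or using
its Cayley graph. A probability measure $\mu$ on $G$ gives the Green metric
$\dG$ of \cite{BB}, where $e^{-\dG(x,y)}$ is the probability that the walk
started at $x$ visits $y$. Its horofunctions form the Martin boundary $\pmg$. A
Floyd function $f$ gives the metrics $\df_w$ of \cite{Floyd}, in which an edge
at distance $n$ from the vertex $w$ has length $f(n)$. Completing any of them
adds the Floyd boundary $\pfg$. Precise definitions are in Sections
\ref{s:walks}, \ref{s:floyd} and \ref{s:map}.

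Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} related the two
constructions by the inequality below. We give a simpler proof of it. (Results
of \cite{GGPY} are numbered as in its arXiv version.)

\begin{theorem}[Theorem \ref{t:ancona}]\label{t:A}
Let $G$ be a finitely generated group and $f$ a Floyd function. Let $\mu$ be a
probability measure on $G$ with superexponential moment, whose support
generates $G$ as a semigroup and whose random walk is transient. There is a
nonincreasing function $A:(0,\infty)\to(0,\infty)$ such that, for all
$x,y,z\in G$ with $x\neq z$,
\begin{equation}\label{e:main}
\dG(x,y)+\dG(y,z)\le \dG(x,z)+A\bigl(\df_y(x,z)\bigr).
\end{equation}
\end{theorem}

Transience and semigroup generation are what make $\dG$ well defined and
finite. In \cite[Theorem 1.1]{GGPY} it is further assumed that either $\mu$ has
finite support, or $n^{2+\alpha}f(n)\to0$ for some $\alpha>0$. Theorem
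\ref{t:A} contains both cases and needs neither assumption. For $y$ on a
geodesic from $x$ to $z$ in a hyperbolic group, the inequality with a constant
error term goes back to Ancona \cite{Ancona} for finite support and to
Gou\"ezel \cite{Gouezel} for superexponential moment.

As in \cite{GGPY}, the inequality comes from a statement about random
trajectories.

\begin{theorem}[Theorem \ref{t:ball}]\label{t:B}
Let $G$, $f$, $\mu$ be as in Theorem \ref{t:A}. For all $\varepsilon,t>0$ there
is $R=R(\varepsilon,t)$ such that, whenever $\df_w(x,y)\ge t$, a random
trajectory from $x$ to $y$ meets the word ball of radius $R$ about $w$ with
probability greater than $1-\varepsilon$.
\end{theorem}

The model for Theorem \ref{t:B} is Karlsson's lemma \cite[Lemma 1]{Karlsson}.
If a word geodesic from $x$ to $y$ misses the ball $B_R$ about the identity
$o$, then
\[
\df_o(x,y)\le \mathrm{const}\cdot\tau(R),\qquad
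\tau(R)=Rf(R)+\sum_{j>R}f(j).
\tag{Karlsson}
\]
The reason is that a geodesic has $O(k)$ vertices in $B_k$, so its part outside
$B_R$ has small Floyd length. Our observation is that this reasoning works
\emph{in expectation}. On a nonamenable group, a random trajectory from $x$ to
$y$ makes on average $O(k)$ visits to $B_k$, uniformly in $x$ and $y$
(Proposition \ref{p:time}). Markov's inequality then gives
\[
\df_o(x,y)\cdot P_{x,y}(\text{the trajectory misses }B_R)
\le \mathrm{const}\cdot\tau(R).
\]

The proof in \cite{GGPY} works scale by scale. It constructs an auxiliary
function $e(r)$ and intersects word balls of radius $r$ with Floyd balls of
radius $e(r)$ about $x$ and $y$. It shows that a trajectory which meets these
sets at one scale and misses one at the next is superlinearly long, and then
sums superexponentially small probabilities over the scales. Unbounded jumps
require a second argument, which is the source of the condition on $f$.
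Superexponential estimates for trajectories avoiding a ball also underlie
\cite{GL,Gouezel} and the extension to the spectral radius in \cite{DG}. For
finitely supported measures on relatively hyperbolic groups, Liu and Yang
\cite{LY} have another proof of the inequality at transition points of
geodesics, using Morse subsets.

The present proof needs no auxiliary function, barrier sets or superexponential
estimate, and jumps of all sizes enter through one convergent series. Two of
its ingredients already appear in \cite[Proposition 2.3 and Lemma 5.3]{GGPY}:
bounding the length of a trajectory by a weighted Green function, and cutting a
trajectory at a first entrance and a last exit. We apply them to a single ball,
and prove what we use.

Finally we deduce the covering theorem, \cite[Theorem 1.3]{GGPY}.

\begin{theorem}[Theorems \ref{t:map} and \ref{t:conical}]\label{t:C}
Let $G$, $f$, $\mu$ be as in Theorem \ref{t:A}. The identity of $G$ extends to
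a continuous equivariant map $\pi:G\cup\pmg\to G\cup\pfg$ which sends $\pmg$
onto $\pfg$. Each conical point of $\pfg$ has exactly one preimage.
\end{theorem}

Our construction of $\pi$ is a condensed form of the one in \cite{GGPY}. For
the fibers, that paper uses the Martin representation theorem and locates the
supports of representing measures. We replace this step by a few lines, based
on the classical device of subtracting from one positive harmonic function the
largest possible multiple of another (see \cite{AS,Ancona} and
\cite[\S27]{Woess}).

Apart from basic properties of the two compactifications, we quote the
Kesten--Day theorem on the spectral radius. To dispose of amenable groups we
also quote theorems of Karlsson and Stallings.

\section{Random walks and their trajectories}\label{s:walks}

From now on $G$, $f$, $\mu$ are as in Theorem \ref{t:A}. In particular $G$ is
infinite. Let $d$ be the word metric of a finite symmetric generating set $S$.
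We write $o$ for the identity, $\|g\|=d(o,g)$, $B_R(w)=\{z:d(w,z)\le R\}$ and
$B_R=B_R(o)$. Superexponential moment means that
$\sum_g c^{\|g\|}\mu(g)<\infty$ for all $c>1$. Put
$p_n(x,y)=\mu^{*n}(x^{-1}y)$ and
\[
\Gr(x,y|r)=\sum_{n\ge0}r^np_n(x,y),\qquad \Gr(x,y)=\Gr(x,y|1),\qquad
F(x,y)=\frac{\Gr(x,y)}{\Gr(o,o)}.
\]
Then $F(x,y)\in(0,1]$ is the probability that the walk started at $x$ visits
$y$, and $\dG=-\log F$. The theorem of Kesten and Day \cite{Kesten,Day} (see
also \cite[\S12]{Woess}) says:
\begin{equation}\label{e:kesten}
\text{if $G$ is nonamenable, then $\Gr(o,o|r)<\infty$ for some $r>1$.}
\end{equation}

Let $P_\mu h(x)=\sum_g\mu(g)h(xg)$. A function $h:G\to[0,\infty]$ is
\emph{superharmonic} if $P_\mu h\le h$, and \emph{harmonic} if it is finite and
$P_\mu h=h$. For $r\ge 1$ the function $h=\Gr(\cdot,y|r)$ is superharmonic,
since $h=\mathbf 1_{\{y\}}+rP_\mu h$. We recall the Harnack inequality.

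\begin{lemma}\label{l:harnack}
There is $L\ge1$ such that for all $x,z\in G$ and all superharmonic $h$,
\[
h(x)\ge F(x,z)h(z)\qquad\text{and}\qquad F(x,z)\ge L^{-d(x,z)}.
\]
\end{lemma}

\begin{proof}
Let $(X_n)$ be the walk started at $x$, and $T$ the time of its first visit to
$z$. By induction on $n$,
$h(x)\ge \mathbb E\,h(X_{\min(n,T)})\ge \mathbb P(T\le n)\,h(z)$. Letting
$n\to\infty$ gives the first inequality. For $h=F(\cdot,y)$ it reads
\begin{equation}\label{e:triangle}
F(x,y)\ge F(x,z)F(z,y).
\end{equation}
Applying \eqref{e:triangle} along a geodesic gives the second inequality, with
$L^{-1}=\min_{s\in S}F(o,s)$.
\end{proof}

Thus moving one argument of $F$ or $\Gr$ by a distance $k$ changes its value by
a factor of at most $L^k$.

A \emph{trajectory} of length $\ell(\gamma)=n\ge0$ is a sequence
$\gamma=(\gamma_0,\dots,\gamma_n)$ in $G$. Its weight is
$\prod_{i<n}\mu(\gamma_i^{-1}\gamma_{i+1})$. The set $\Traj(x,y)$ of
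trajectories from $x$ to $y$ has total weight $\Gr(x,y)$. Dividing the weights
by $\Gr(x,y)$ gives a probability measure $P_{x,y}$ on $\Traj(x,y)$, with
expectation $E_{x,y}$. This is the meaning of a \emph{random trajectory from
$x$ to $y$}.

A trajectory with a marked visit to $z$ is the same thing as an element of
$\Traj(x,z)\times\Traj(z,y)$. So the expected number of visits to $z$ is
\begin{equation}\label{e:visits}
m_{x,y}(z)=\frac{\Gr(x,z)\Gr(z,y)}{\Gr(x,y)}
=\Gr(o,o)\,\frac{F(x,z)F(z,y)}{F(x,y)}.
\end{equation}
For $B\subset G$ we write $m_{x,y}(B)=\sum_{z\in B}m_{x,y}(z)$. Marking a step
instead of a visit, we find that the expected number of steps from $z$ to $zg$
is
\begin{equation}\label{e:steps}
\frac{\Gr(x,z)\,\mu(g)\,\Gr(zg,y)}{\Gr(x,y)}\le \mu(g)L^{\|g\|}\,m_{x,y}(z).
\end{equation}

\section{Background on the Floyd compactification}\label{s:floyd}

A \emph{Floyd function} is a nonincreasing summable function
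$f:\{0,1,2,\dots\}\to(0,\infty)$ such that $f(n)\le\kappa f(n+1)$ for some
$\kappa\ge1$ and all $n$. Give each edge of the Cayley graph the length $f(n)$,
where $n$ is its word distance from $w$. The resulting path metric on $G$ is
the \emph{Floyd metric} $\df_w$. It satisfies
$\df_{gw}(gx,gy)=\df_w(x,y)$ and $\df_w\le\kappa^{\|w\|}\df_o$. The completion
$\Gf$ of $(G,\df_o)$ is compact and contains $G$ as a discrete open set. The
metrics $\df_w$ and the action of $G$ extend continuously to $\Gf$. The
\emph{Floyd boundary} is $\pfg=\Gf\setminus G$.

A word geodesic from $z$ to $zg$ has $\|g\|$ edges, each at distance at least
$\|z\|-\|g\|$ from $o$. Hence
\begin{equation}\label{e:jump}
\df_o(z,zg)\le \|g\|\,\kappa^{\|g\|}f(\|z\|).
\end{equation}

Following \cite[Section 3]{GGPY}, call $\xi\in\pfg$ \emph{conical} if there are
$g_n\in G$ and distinct $a,b\in\pfg$ such that $g_n\xi\to a$ and $g_nx\to b$
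for all $x\in\Gf\setminus\{\xi\}$.

The following known fact is needed only for amenable groups.

\begin{lemma}\label{l:amenable}
If $G$ is amenable, then either $\pfg$ is a single point or $G$ is virtually
cyclic.
\end{lemma}

\begin{proof}
Karlsson proved that the Floyd boundary of an amenable group has at most two
points \cite[Corollary 2]{Karlsson}. Suppose there are two, at
$\df_o$-distance $3\varepsilon$. Outside a large ball, every vertex is within
$\varepsilon$ of one of them and every edge is shorter than $\varepsilon$. So
the vertices outside this ball fall into two infinite classes with no edge
between them, and $G$ has more than one end. Such a group is virtually cyclic
or contains a nonabelian free subgroup \cite{Stallings}. Amenability excludes
the latter.
\end{proof}

\section{Proof of Theorem \ref{t:A}: the time spent in a ball}\label{s:time}

\begin{proposition}\label{p:time}
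Suppose $G$ is nonamenable or virtually cyclic. There is a constant $D$ such
that $m_{x,y}(B_k)\le Dk$ for all $x,y\in G$ and all $k\ge1$.
\end{proposition}

\begin{proof}
By \eqref{e:triangle} and \eqref{e:visits} we have $m_{x,y}(z)\le\Gr(o,o)$.
This settles the virtually cyclic case, where $|B_k|=O(k)$.

Let $G$ be nonamenable, and take $r>1$ as in \eqref{e:kesten}. Let
$u,v\in B_k$. Lemma \ref{l:harnack} gives
$\Gr(u,v|r)\le L^{2k}\Gr(v,v|r)$ and $\Gr(u,v)\ge L^{-2k}$. By Jensen's
inequality,
\[
r^{E_{u,v}[\ell]}\le E_{u,v}\bigl[r^{\ell}\bigr]
=\frac{\Gr(u,v|r)}{\Gr(u,v)}\le L^{4k}\,\Gr(o,o|r).
\]
Therefore $E_{u,v}[\ell+1]\le Dk$, where
$D=1+\log_r\bigl(L^4\Gr(o,o|r)\bigr)$.

Now let $x,y$ be arbitrary. If a trajectory from $x$ to $y$ meets $B_k$, cut it
at its first visit $u$ and its last visit $v$ to $B_k$. Once the initial and
final pieces are fixed, the middle piece can be any element of $\Traj(u,v)$,
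and the weights of the three pieces multiply. So, conditionally on the initial
and final pieces, the middle piece has law $P_{u,v}$. It contains all the
visits to $B_k$, so their conditional expected number is at most
$E_{u,v}[\ell+1]\le Dk$. Averaging gives the claim.
\end{proof}

\section{End of the proof of Theorem \ref{t:A}: the expected Floyd length}
\label{s:length}

For an integer $R\ge0$ let
\[
\tau(R)=\sum_{j\ge1}f(\max\{j,R\})=Rf(R)+\sum_{j>R}f(j).
\]
By dominated convergence, $\tau(R)\to0$ as $R\to\infty$.

\begin{proposition}\label{p:karlsson}
Suppose $G$ is nonamenable or virtually cyclic. There is a constant $C$ such
that for all $x,y\in G$ and all integers $R\ge0$,
\[
\df_o(x,y)\cdot P_{x,y}(\gamma\cap B_R=\emptyset)\le C\,\tau(R).
\]
\end{proposition}

\begin{proof}
Let $\Lambda(\gamma)$ be the sum of $\df_o(\gamma_i,\gamma_{i+1})$ over the
steps of $\gamma$ with $\gamma_i\notin B_R$. If $\gamma\in\Traj(x,y)$ misses
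$B_R$, then $\Lambda(\gamma)\ge\df_o(x,y)$ by the triangle inequality. So it
suffices to show that $E_{x,y}[\Lambda]\le C\tau(R)$.

By \eqref{e:steps} and \eqref{e:jump},
\[
E_{x,y}[\Lambda]\le M\sum_{\|z\|>R}f(\|z\|)\,m_{x,y}(z),
\qquad M=\sum_{g\in G}\mu(g)\,\|g\|\,(\kappa L)^{\|g\|}.
\]
The constant $M$ is finite by the moment assumption. Write
$f(\|z\|)=\sum_{k\ge\|z\|}\bigl(f(k)-f(k+1)\bigr)$, a sum of nonnegative terms.
Exchanging the order of summation and using Proposition \ref{p:time}, we get
\begin{align*}
\sum_{\|z\|>R}f(\|z\|)\,m_{x,y}(z)
&\le\sum_{k>R}\bigl(f(k)-f(k+1)\bigr)\,m_{x,y}(B_k)\\
&\le D\sum_{k>R}k\bigl(f(k)-f(k+1)\bigr)\\
&=D\sum_{j\ge1}f(\max\{j,R+1\})\le D\,\tau(R).
\end{align*}
Take $C=MD$.
\end{proof}

We return to an arbitrary group $G$.

\begin{theorem}\label{t:ball}
For all $\varepsilon,t>0$ there is an integer $R\ge0$ such that
\[
\df_w(x,y)\ge t\quad\Longrightarrow\quad
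P_{x,y}\bigl(\gamma\cap B_R(w)\neq\emptyset\bigr)>1-\varepsilon
\qquad(x,y,w\in G).
\]
The least such integer, $R(\varepsilon,t)$, is nonincreasing in each variable.
\end{theorem}

\begin{proof}
By invariance we may take $w=o$. If $G$ is nonamenable or virtually cyclic,
choose $R$ with $C\tau(R)<\varepsilon t$ and apply Proposition
\ref{p:karlsson}. Otherwise $\pfg$ is a single point, by Lemma
\ref{l:amenable}. By compactness, some $G\setminus B_R$ then has
$\df_o$-diameter less than $t$. So $\df_o(x,y)\ge t$ forces $x$ or $y$ to lie
in $B_R$, and the probability is $1$. The monotonicity is clear from the
definition.
\end{proof}

\begin{theorem}\label{t:ancona}
For $t>0$ put $R=R(\frac12,t)$ and $A(t)=\log\bigl(2|B_R|L^{2R}\bigr)$. Then
$A$ is nonincreasing, and for all $x,y,w\in G$ with $\df_w(x,y)\ge t$,
\begin{equation}\label{e:mult}
F(x,y)\le e^{A(t)}F(x,w)F(w,y).
\end{equation}
\end{theorem}

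\begin{proof}
Cutting a trajectory at its first visit to $z$ shows that
$P_{x,y}(z\in\gamma)=F(x,z)F(z,y)/F(x,y)$. By Theorem \ref{t:ball} and the
Harnack inequality,
\[
\frac12\le\sum_{z\in B_R(w)}\frac{F(x,z)F(z,y)}{F(x,y)}
\le|B_R|\,L^{2R}\,\frac{F(x,w)F(w,y)}{F(x,y)}.\qedhere
\]
\end{proof}

Taking logarithms in \eqref{e:mult}, with $t=\df_w(x,y)$, proves Theorem
\ref{t:A}. To make $A$ strictly decreasing, add $1/t$ to it.

\begin{remark}
The tails of $\mu$ were used only through the finiteness of $M$. An exponential
moment of unspecified order would not be enough: Gou\"ezel
\cite[Section 3]{Gouezel} constructs measures with exponential tails for which
Ancona's inequality fails, even on free groups.
\end{remark}

\section{From the Martin boundary to the Floyd boundary}\label{s:map}

Let $K(x,y)=F(x,y)/F(o,y)$. By the Harnack inequality,
$L^{-\|x\|}\le K(x,y)\le L^{\|x\|}$. The \emph{Martin compactification}
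$\Gm=G\sqcup\pmg$ is a compact metrizable $G$-space containing $G$ as a
discrete, open and dense subset \cite[\S24]{Woess}. Its boundary points
$\alpha$ correspond bijectively to the functions $K_\alpha=\lim_nK(\cdot,y_n)$
obtained as pointwise limits with $\|y_n\|\to\infty$, and such a sequence $y_n$
converges to $\alpha$.

Each $K_\alpha$ is positive, with $K_\alpha(o)=1$. It is also harmonic. Indeed
$K(x,y_n)=\sum_g\mu(g)K(xg,y_n)$ as soon as $y_n\ne x$, and we can pass to the
limit because the terms are dominated by $\mu(g)L^{\|x\|+\|g\|}$.

Let $Z$ be the closure of $\{(g,g):g\in G\}$ in $\Gm\times\Gf$. It is compact
and $G$-invariant. Its points other than the pairs $(g,g)$ lie in
$\pmg\times\pfg$.

\begin{lemma}\label{l:boundary}
Let $(\alpha,\xi)\in Z\cap(\pmg\times\pfg)$ and $x,w\in G$. If
$\df_w(x,\xi)>t>0$, then
\[
K_\alpha(x)\le e^{A(t)}F(x,w)K_\alpha(w).
\]
\end{lemma}

\begin{proof}
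Choose $y_n\in G$ converging to $\alpha$ in $\Gm$ and to $\xi$ in $\Gf$. For
large $n$ we have $\df_w(x,y_n)>t$. Apply \eqref{e:mult} with $y=y_n$, divide
by $F(o,y_n)$, and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{t:map}
The set $Z$ is the graph of a continuous equivariant map $\pi:\Gm\to\Gf$, which
is the identity on $G$ and sends $\pmg$ onto $\pfg$.
\end{theorem}

\begin{proof}
Both projections of $Z$ are surjective, since their images are compact and
contain $G$. It suffices to show that the first one is injective. It is then an
equivariant homeomorphism, and $\pi$ is its inverse followed by the second
projection.

Suppose $(\alpha,\xi),(\alpha,\xi')\in Z$ with $\xi\ne\xi'$, and let
$t=\df_o(\xi,\xi')/3$. Every $x\in G$ is at $\df_o$-distance more than $t$ from
$\xi$ or from $\xi'$. Lemma \ref{l:boundary} with $w=o$ therefore gives
$K_\alpha\le e^{A(t)}F(\cdot,o)\le e^{A(t)}\Gr(\cdot,o)$ on all of $G$. Since
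$K_\alpha$ is harmonic,
\[
1=P_\mu^nK_\alpha(o)\le e^{A(t)}\sum_{k\ge n}p_k(o,o)
\]
for every $n$. The right side tends to $0$ by transience, a contradiction.
\end{proof}

\begin{theorem}\label{t:conical}
If $\xi\in\pfg$ is conical, then $\pi^{-1}(\xi)$ is a single point.
\end{theorem}

\begin{proof}
Take $g_n,a,b$ as in the definition of a conical point. Put $w_n=g_n^{-1}$ and
$t=\df_o(a,b)/2$. For every $x\in G$,
\begin{equation}\label{e:conical}
\df_{w_n}(x,\xi)=\df_o(g_nx,g_n\xi)\longrightarrow 2t .
\end{equation}
We claim that for every $\alpha\in\pi^{-1}(\xi)$ and every harmonic $h\ge0$,
\begin{equation}\label{e:inf}
\lim_{n\to\infty}\frac{h(w_n)}{K_\alpha(w_n)}
=\inf_{x\in G}\frac{h(x)}{K_\alpha(x)} .
\end{equation}
If $c$ is the infimum, then $h-cK_\alpha$ is again nonnegative and harmonic, so
we may assume $c=0$. Fix $x\in G$. By \eqref{e:conical}, Lemma
\ref{l:boundary} applies with $w=w_n$ for all large $n$. Together with Lemma
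\ref{l:harnack} it gives
\[
\frac{h(w_n)}{K_\alpha(w_n)}
=\frac{F(x,w_n)\,h(w_n)}{F(x,w_n)\,K_\alpha(w_n)}
\le e^{A(t)}\frac{h(x)}{K_\alpha(x)} .
\]
Taking the upper limit in $n$ and then the infimum in $x$ proves
\eqref{e:inf}.

Now let $\alpha,\beta\in\pi^{-1}(\xi)$. By \eqref{e:inf},
\[
\inf_G\frac{K_\beta}{K_\alpha}\cdot\inf_G\frac{K_\alpha}{K_\beta}
=\lim_{n\to\infty}\frac{K_\beta(w_n)}{K_\alpha(w_n)}\cdot
\frac{K_\alpha(w_n)}{K_\beta(w_n)}=1 .
\]
Each infimum is at most $1$, because $K_\alpha(o)=K_\beta(o)=1$. So both equal
$1$. Hence $K_\alpha=K_\beta$, that is, $\alpha=\beta$.
\end{proof}

This completes the proof of Theorem \ref{t:C}.

\begin{remark}
The point $\alpha$ above a conical point is also minimal. If $h$ is harmonic
and $0\le h\le K_\alpha$, then \eqref{e:inf} applied to $h$ and to $K_\alpha-h$
shows that the infimum and the supremum of $h/K_\alpha$ are equal.
\end{remark}

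\end{document}
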